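\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\bk}{\mathbf k}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}
\newcommand{\Qbar}{\overline{\QQ}}

\title[A degree-one saving in the large weights]{An explicit degree-one saving in the large weights for cohomological forms on $\SL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over any number field with a complex place, we bound the dimension of the space of cohomological cusp forms on $\SL_2$ with a degree-one saving in any chosen set of weights, and with explicit dependence on the level and on the remaining weights. Over every CM field the bound is sharp when the weight grows at one place. If some prime does not split in the maximal totally real subfield, the dependence on the remaining weights is polynomial. The proof expands polynomials along the orbit of a generic $p$-adic point, and shows that a single finite level controls all weights.
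\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Throughout, $F$ is a number field with $r_1$ real places and $r_2\geq 1$ complex places, $r=r_1+2r_2$, and $F_0$ is its maximal totally real subfield. A weight is a tuple $\bk=(k_v)_{v\mid\infty}$ of positive even integers. It determines a representation $W_\bk$ of $\SL_2(F\otimes\RR)$, with factor $\Sym^{k_v-2}$ at a real place and $\Sym^{k_v/2-1}\otimes\overline{\Sym}{}^{k_v/2-1}$ at a complex place. For a compact open subgroup $K_f$ of $\SL_2(\mathbb A_F^\infty)$, write $S_\bk(K_f)$ for the space of cusp forms of level $K_f$ that are cohomological for $W_\bk$. The trivial bound for its dimension has the order of
\[ \Delta(\bk)=\prod_{v\mid\infty}k_v^{[F_v:\RR]}. \]

For imaginary quadratic $F$, Finis, Grunewald and Tirao \cite{FGT10} saved a logarithm over the trivial bound. Marshall \cite{Mar12}, building on Calegari and Emerton \cite{CE09}, saved a power for all $F$, and Hu \cite{Hu21} improved the exponent in parallel weight. Fu \cite{Fu24} then proved
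\begin{equation}\label{fu}
\dim_\CC S_\bk(K_f)\ll_{K_f}\frac{\Delta(\bk)}{\min_v k_v},
\end{equation}
which is sharp for Bianchi forms. Guerrero S\'anchez and Souza \cite{GS24} extended (\ref{fu}) to non-arithmetic groups.

The bound (\ref{fu}) has two limitations. It saves nothing if one weight stays bounded. And its constant comes from a compactness argument, which says nothing about the dependence on $K_f$. We address both. For a non-empty set $S$ of infinite places, put
\[ k_S=\min_{v\in S}k_v,\qquad k^S=\max_{v\notin S}k_v,\qquad \Delta^S(\bk)=\prod_{v\notin S}k_v^{[F_v:\RR]}, \]
where $k^S=\Delta^S(\bk)=1$ if $S$ contains every infinite place. Let $N(K_f)$ be the index of $K_f\cap\SL_2(\widehat\cO_F)$ in $\SL_2(\widehat\cO_F)$.

\begin{thm}\label{main}
There is a constant $C$, depending only on $F$, such that for all $K_f$, $\bk$ and $S$,
\[ \dim_\CC S_\bk(K_f)\leq \exp\bigl(C\,N(K_f)\,k^S\Delta^S(\bk)\bigr)\cdot\frac{\Delta(\bk)}{k_S}. \]
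\end{thm}

Taking all infinite places for $S$ gives (\ref{fu}) with the constant $\exp(C N(K_f))$. Under a condition on $F$, the dependence on the weights outside $S$ is polynomial.

\begin{thm}\label{main poly}
Suppose that $F_0$ has only one prime above the rational prime $p$, and let $e=\max_{v\mid p}[F_v:\QQ_p]$. Then for all $\bk$ and $S$,
\[ \dim_\CC S_\bk(K_f)\ll_{F,p,K_f}\Delta^S(\bk)^{3e}\cdot\frac{\Delta(\bk)}{k_S}. \]
\end{thm}

By Chebotarev's theorem such a $p$ exists if $F_0/\QQ$ is cyclic, has prime degree, or has the full symmetric group as its Galois group. The two theorems extend the sharp bound for Bianchi forms to all CM fields.

\begin{cor}\label{CM}
Let $F$ be a CM field. Fix $K_f$ and an infinite place $v$, and let $k_v\to\infty$.
\begin{enumerate}
\item If the other weights are bounded, then $\dim_\CC S_\bk(K_f)\ll k_v$.
\item If they are $o((\log k_v)^{1/(r-1)})$, then $\dim_\CC S_\bk(K_f)\leq k_v^{1+o(1)}$. Under the hypothesis of Theorem \ref{main poly} it suffices that they are $k_v^{o(1)}$.
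\item If $K_f$ is small enough, and $k_w\geq 6$ and $k_w\equiv2\pmod 4$ for all $w$, then $\dim_\CC S_\bk(K_f)\gg k_v$.
\end{enumerate}
\end{cor}

In case (1) with $r>2$, the bound (\ref{fu}) is the trivial bound $k_v^2$. Theorem 1 in the preprint version of \cite{Mar12} allows fixed weights and gives $k_v^{2-\eta}$ for a small $\eta>0$. One could also approach (1) by applying Fu's local theorem to Marshall's towers, but that gives no control as the other weights or the level vary.

The natural goal in this direction is the bound $\Delta(\bk)/\max_v k_v$ with a constant independent of all the weights. We do not prove this, and we do not lower Fu's exponent in parallel weight.

Both theorems come from one local inequality. Fix a prime $p$, and let $e=\max_{v\mid p}[F_v:\QQ_p]$. Let $E$ be a finite extension of $\QQ_p$ containing a Galois closure of $F$, with ring of integers $\cO$. Put
\[ G(m)=\ker\bigl(\SL_2(\cO_F\otimes\ZZ_p)\to\SL_2(\cO_F/p^m)\bigr),\qquad G=G(3). \]
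Let $(\tau_i)_{i\in I}$ be distinct embeddings $F\to E$, inducing places $v_i\mid p$. For $\bn\in\NN^I$, where $0\in\NN$, let $W(\bn)=\bigotimes_{i\in I}\Sym^{n_i}\circ\tau_i$. Choose a non-empty $J\subset I$ such that the $v_i$ with $i\in J$ are distinct. Let $H_m\subset G$ consist of the elements congruent to $1$ modulo $p^m$ at these places.

\begin{thm}\label{local}
There is a constant $C_0=C_0(F,p)$ with the following property. Let $A\in \mathrm M_d(\cO[[G]])$ and $m\geq5$. Suppose that $j=1$, or that $j=m$ and $J=I$. Put
\[ \ell=\frac{\operatorname{length}\ker\bigl(A\mid(\cO/p^j)[G/H_m]^d\bigr)}{\operatorname{length}\,(\cO/p^j)[G/H_m]}. \]
Then for every $\bn\in\NN^I$,
\[ \frac{\dim_E\ker(A\mid W(\bn)^d)}{\dim_E W(\bn)}\leq\lfloor C_0\ell\rfloor+d\,j\,p^{3em}\sum_{i\in I}\frac1{n_i+1}. \]
\end{thm}

Because of the integer part, one level with $C_0\ell<1$ gives a degree-one saving in every weight. For Theorem \ref{main} we find that level by bounding an integer determinant, as in L\"uck's approximation theorem \cite{Luc94}. For Theorem \ref{main poly} we find it by Iwasawa theory, through the following statement.

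\begin{thm}\label{iwasawa}
Suppose that every place above $p$ is one of the $v_i$, and let $\delta\in\ZZ_p[[G]]$ be non-zero. For every $\bn\in\NN^I$ and every continuous finite-dimensional representation $V$ of $G$ over $E$,
\[ \dim_E\ker(\delta\mid V\otimes W(\bn))\ll_\delta(\dim_EV)^{3e+1}\cdot\frac{\dim_EW(\bn)}{\min_i(n_i+1)}. \]
\end{thm}

For totally split $p$ and trivial $V$, this is the key estimate of \cite{Fu24}. It is proved there with the microlocalisation of Ardakov and Wadsley; see also \cite{AW14}. Our argument uses no enveloping algebras. We regard a vector in the kernel as a polynomial and expand it at a generic point. A large space of polynomials contains many that grow slowly there, an estimate in the spirit of Dwork and Robba \cite{DR80}. The orbit of the generic point branches as fast as the congruence filtration of $G$, so these polynomials have low degree on small discs around the orbit. Their leading coefficients then lie in the kernel at finite level. The idea of comparing the weight with the level is Marshall's \cite{Mar12}. Like \cite{GS24}, we work with matrices over a group ring in place of completed homology.

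\section{Results on Iwasawa algebras and integer matrices}\label{algebra}

The group $G$ is uniform of dimension $3r$, and $G(m)=G^{p^{m-3}}$. Let $g_1,\dots,g_{3r}$ be topological generators. The graded ring of $\FF_p[[G]]$ for the powers of its maximal ideal is the polynomial ring on the symbols $X_l$ of $g_l-1$. The ring $\Lambda=\ZZ_p[[G]]$ is a Noetherian domain, so it has a skew field of fractions. See \cite[Chapter 7]{DDMS99}. The first two lemmas are standard; compare \cite{Har79} and \cite{CE09}.

\begin{lem}\label{harris}
If $\delta\in\FF_p[[G]]$ is non-zero, then
\[ \dim\ker(\delta\mid\FF_p[G/G(m)])\ll_\delta p^{-m}[G:G(m)]. \]
\end{lem}

\begin{proof}
It suffices to bound the cokernel. Let $P=p^{m-3}$, and let $X^\kappa$ be the lexicographically leading monomial of the symbol $\operatorname{gr}\delta$. The graded module of the cokernel is a quotient of $\FF_p[X]/(X_1^P,\dots,X_{3r}^P,\operatorname{gr}\delta)$. This ring is spanned by the monomials that have all exponents less than $P$ and are not divisible by $X^\kappa$. There are at most $|\kappa|P^{3r-1}$ of them, and $[G:G(m)]=P^{3r}$.
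\end{proof}

\begin{lem}\label{invertible}
Let $A\in\mathrm M_d(\Lambda)$, and suppose that its kernel on $\QQ_p[G/G(m)]^d$ has dimension $o([G:G(m)])$. Then $BA=\delta\cdot 1_d$ for some $B\in\mathrm M_d(\Lambda)$ and some non-zero $\delta\in\Lambda$.
\end{lem}

\begin{proof}
It suffices to show that $A$ is invertible over the skew field, and then take a common left denominator for $A^{-1}$. If it is not, then $Ay=0$ for some $y\in\Lambda^d$ with an entry not divisible by $p$. The kernel at level $m$ contains $y\cdot\QQ_p[G/G(m)]$. By Lemma \ref{harris} applied to that entry, this space has dimension at least $(1-O(p^{-m}))[G:G(m)]$, a contradiction.
\end{proof}

\begin{lem}\label{smith}
Let $T\in\mathrm M_D(\ZZ)$ have Euclidean operator norm at most $M$, where $M\geq1$. The kernel of $T$ on $(\ZZ/p^j)^D$ has length at most $j\dim\ker(T\mid\QQ^D)+D\log_pM$.
\end{lem}

\begin{proof}
Each zero elementary divisor contributes $j$. Each non-zero one contributes at most its $p$-adic valuation. The product of the non-zero ones divides a non-zero minor of $T$, which has absolute value at most $M^D$.
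\end{proof}

\section{Growth of polynomials near a generic orbit}\label{growth}

Keep the notation of Theorem \ref{local}, and write $I=\{1,\dots,s\}$ and $e_i=[F_{v_i}:\QQ_p]$. We realise $W(\bn)$ as the polynomials in $E[z_1,\dots,z_s]$ of degree at most $n_i$ in $z_i$. If $\tau_i(g)=\left(\begin{smallmatrix}a_i&b_i\\a_i'&b_i'\end{smallmatrix}\right)$, the action is
\[ (gf)(z)=f(zg)\prod_i(b_iz_i+b_i')^{n_i},\qquad (zg)_i=\frac{a_iz_i+a_i'}{b_iz_i+b_i'}. \]

Let $K$ be the completion of $E(x_1,\dots,x_s)$ for the Gauss norm, with $|p|=1/p$. It has the same uniformiser as $E$. The reductions of the $x_i$ are transcendental over the residue field of $E$, and $|\partial a/\partial x_i|\leq|a|$ for $a\in K$. We call $x=(x_i)$ the generic point. The action of $G$ is extended $K$-linearly.

For $f\in K[z]^d$, $y\in\cO_K^s$ and $\rho\in(0,1]^s$, put
\[ |f|_{y,\rho}=\max_\alpha\Bigl|\frac{(\partial_z^\alpha f)(y)}{\alpha!}\Bigr|\rho^\alpha,\qquad \|f\|_\rho=\max_{g\in G}|f|_{xg,\rho}, \]
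using the maximum norm on $K^d$. A single number in place of $\rho$ stands for a constant vector. Thus $|f|_{y,\rho}$ is the supremum of $|f|$ on the closed polydisc over $\overline K$ with centre $y$ and radii $\rho$. The group $G$ acts isometrically on each coordinate of the unit polydisc and moves it by at most $|p|^3$. Moreover $|b_iz_i+b_i'|=1$ there. Hence for $f\in K\otimes W(\bn)^d$,
\begin{equation}\label{isometry}
|gf|_{x,\rho}=|f|_{xg,\rho},\qquad \|f\|_{|p|^2}=|f|_{x,|p|^2}.
\end{equation}

\begin{lem}\label{staircase}
Let $U\subset W(\bn)^d$ be an $E$-subspace and $L\geq1$ an integer. There is an integer $b\geq0$ with
\begin{equation}\label{count}
\frac{\dim_E U}{\dim_E W(\bn)}\leq b+dL\sum_i\frac1{n_i+1},
\end{equation}
and a $K$-subspace $U'\subset K\otimes_E U$ of dimension $bL^s$, such that every $f\in U'$ satisfies
\begin{equation}\label{slow}
|f|_{x,|p|^2}\leq p^{3sL}|f|_{x,|p|^4}.
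\end{equation}
\end{lem}

\begin{proof}
For $f=(f_1,\dots,f_d)\in K\otimes W(\bn)^d$ we use the coordinates
\[ a_{\alpha,l}(f)=p^{|\alpha|}(\partial_z^\alpha f_l)(x),\qquad 0\leq\alpha_i\leq n_i,\quad 1\leq l\leq d. \]
Let $|f|_*$ be their largest absolute value. The \emph{leading index} of $f\neq0$ is the lexicographically largest $(\alpha,l)$ at which this value is attained. Let $\mathcal L$ be the set of leading indices of $K\otimes U$. The unit ball of $K\otimes U$ reduces to a subspace of the same dimension over the residue field, so $\#\mathcal L=\dim_E U$.

We claim that $\mathcal L$ is stable under lowering the entries of $\alpha$. The operator $\nabla_i=-p\,(\partial/\partial x_i)\otimes1$ preserves $K\otimes_E U$. With $\be_i$ the $i$-th unit vector, the Leibniz rule gives
\[ a_{\alpha,l}(\nabla_if)=a_{\alpha+\be_i,l}(f)-p\,\frac{\partial}{\partial x_i}a_{\alpha,l}(f). \]
The last term is smaller than $|f|_*$. So if $f$ has leading index $(\beta,l)$ with $\beta_i>0$, then $\nabla_if$ has leading index $(\beta-\be_i,l)$. This proves the claim.

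Let $b$ be the number of $l$ for which $\mathcal L$ contains the cube $\{0,\dots,L-1\}^s\times\{l\}$. For any other $l$, the claim shows that each $(\alpha,l)\in\mathcal L$ has some $\alpha_i<L$. This gives (\ref{count}).

For each index in the $b$ cubes, choose an element of $K\otimes U$ of norm one with that leading index. Let $U'$ be their span. Their reductions have distinct leading indices. Hence $\dim U'=bL^s$, and every non-zero $f\in U'$ has its leading index $(\beta,l)$ in one of the cubes. Since $|p|^{|\alpha|}\leq|\alpha!|\leq1$, we obtain
\[ |f|_{x,|p|^2}\leq|f|_*,\qquad |f|_{x,|p|^4}\geq|p|^{3|\beta|}|f|_*\geq p^{-3sL}|f|_*. \qedhere \]
\end{proof}

The next lemma says that the rate of growth is divided by the branching number of the orbit each time a radius shrinks.

\begin{lem}\label{branch}
Let $i\in J$, and regard $F_{v_i}$ as a subfield of $E$ through $\tau_i$. Let $\varpi$ be a uniformiser of $F_{v_i}$, and let $Q$ be the cube of the order of its residue field. Suppose that $\rho$ has entries in $|E^\times|$, that $\rho_{i'}=|p|^3$ for $i'\notin J$, and that $\rho_i=|\varpi|^t\leq|p|^4$ with $t\in\ZZ$. Let $\rho^+$ and $\rho^-$ be obtained by replacing $\rho_i$ with $|\varpi|^{t-1}$ and $|\varpi|^{t+1}$ respectively. Then for non-zero $f\in K[z]^d$,
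\[ \log\frac{\|f\|_\rho}{\|f\|_{\rho^-}}\leq\frac1Q\log\frac{\|f\|_{\rho^+}}{\|f\|_\rho}. \]
\end{lem}

\begin{proof}
Scale $f$ so that $\|f\|_\rho=1$. Choose a component $\phi$ of $f$ and a point $y\in xG$ with $|\phi|_{y,\rho}=1$. Use affine coordinates $u$ that identify this polydisc with the unit polydisc, with $z_i=y_i+\varpi^tu_i$. Then $\phi$ has a non-zero reduction $\bar\phi(u)$. If $\mu$ is its degree in $u_i$, then
\[ \|f\|_{\rho^+}\geq|\phi|_{y,\rho^+}\geq|\varpi|^{-\mu}. \]

Let $\xi_0,\xi_1,\xi_2$ run over representatives of the residue field of $F_{v_i}$. Put $w=1+\varpi^t\xi_1/2$, and let $h$ be the element of $G$ that is trivial away from $v_i$ and equals
\[ \begin{pmatrix}1&0\\ \varpi^t\xi_0&1\end{pmatrix}\begin{pmatrix}w&0\\0&w^{-1}\end{pmatrix}\begin{pmatrix}1&-\varpi^t\xi_2\\0&1\end{pmatrix} \]
at $v_i$. It lies in $G$ even for $p=2$, because $|\varpi^t|\leq|p|^4$. We have
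\[ (yh)_i\equiv y_i+\varpi^t(\xi_0+\xi_1x_i+\xi_2x_i^2)\pmod{\varpi^{t+1}}. \]
The other coordinates in $J$ are fixed by $h$, and those outside $J$ move by at most $|p|^3$. So the $Q$ points $yh$ lie in our polydisc. Their $u_i$-coordinates have distinct reductions $\bar u_h$, as the reduction of $x_i$ is transcendental.

For some $h$, the multiplicity $\mu'$ of the factor $u_i-\bar u_h$ in $\bar\phi$ is therefore at most $\mu/Q$. In the coordinates $u$ recentred at $yh$, the polynomial $\phi$ has a term of degree $\mu'$ in the $i$-th variable whose coefficient is a unit. Thus
\[ \|f\|_{\rho^-}\geq|\phi|_{yh,\rho^-}\geq|\varpi|^{\mu/Q}. \qedhere \]
\end{proof}

Fix $m\geq5$. Put $m_i=m$ for $i\in J$ and $m_i=3$ for $i\notin J$, and let $N_i=p^{3e_i(m_i-3)}$. Then
\begin{equation}\label{index}
[G:H_m]=\prod_{i\in I}N_i.
\end{equation}

\begin{prop}\label{doubling}
Let $\rho=(|p|^{m_i})_{i\in I}$, and let $\rho^{(i)}$ be obtained by replacing $\rho_i$ with $|p|^{m_i-1}$. Put $C_1=3s2^sp^{6e}$. If $f\in K\otimes W(\bn)^d$ satisfies (\ref{slow}), then
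\[ \|f\|_{\rho^{(i)}}\leq p^{C_1L/N_i}\|f\|_\rho\qquad\text{for all }i\in I. \]
\end{prop}

\begin{proof}
Assume $f\neq0$. For radii $\sigma$ with all $\sigma_i\leq|p|^2$, let
\[ \psi(\sigma)=\log_p\bigl(|f|_{x,|p|^2}/\|f\|_\sigma\bigr). \]
This is non-negative by (\ref{isometry}), and it increases as $\sigma$ shrinks. Start with $\sigma_i=|p|^4$ for $i\in J$ and $\sigma_i=|p|^3$ otherwise. There $\psi\leq3sL$ by (\ref{slow}).

Now shrink one radius $\sigma_i$ with $i\in J$ from $|p|^4$ to $|p|^m$, in steps of $|\varpi|$. Let $\psi_0$ be the value of $\psi$ before the first step. At that point $\log_p(\|f\|_{\sigma^+}/\|f\|_\sigma)\leq\psi_0$, since $\psi(\sigma^+)\geq0$. By Lemma \ref{branch} and induction, the $t$-th step increases $\psi$ by at most $Q^{-t}\psi_0$. So $\psi$ at most doubles. Treating each $i\in J$ in turn, in any order, we reach $\rho$, and $\psi\leq3s2^sL$ throughout.

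For $i\notin J$ this proves the proposition, as $N_i=1$ and $\psi(\rho^{(i)})\geq0$. For $i\in J$, shrink the $i$-th radius last. If $\epsilon$ is the ramification index of $v_i$, then $Q^\epsilon=p^{3e_i}$ and
\[ \psi(\rho)-\psi(\rho^{(i)})\leq\sum_{t>\epsilon(m-5)}Q^{-t}\psi_0\leq p^{-3e_i(m-5)}\psi_0\leq \frac{C_1L}{N_i}. \qedhere \]
\end{proof}

\section{Comparison with a finite level}\label{comparison}

\begin{proof}[Proof of Theorem \ref{local}]
Apply Lemma \ref{staircase} to $U=\ker(A\mid W(\bn)^d)$ with $L=jp^{3em}$, obtaining $b$ and $U'$. As $b$ is an integer, it suffices by (\ref{count}) to show that $b\leq C_0\ell$. Note that $L\geq jN_i$ and $j\leq m_i$ for all $i$.

Let $\rho$ be as in Proposition \ref{doubling}. Let $M^\circ$ be the unit ball of $U'$ for $\|\cdot\|_\rho$, and put $R=\cO_K/p^j$. Then $M=M^\circ/p^j$ is a free $R$-module of rank $bL^s$. Substitute $z_i=x_i+p^{m_i}u_i$. By (\ref{isometry}), for $f\in M^\circ$ and $g\in G$ the polynomial $gf$ has integral coefficients in $u$. Write
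\[ gf\equiv\sum_\alpha c_\alpha(f)(g)\,u^\alpha\pmod{p^j}. \]
Each $c_\alpha$ is an $R$-linear map from $M$ to the locally constant functions $G\to R^d$. These maps have four properties.

(i) They are jointly injective, by the definition of $\|\cdot\|_\rho$.

(ii) At most $(C_1+2)^sL^s/[G:H_m]$ of them are non-zero. Indeed, by Proposition \ref{doubling} the coefficient of $u^\alpha$ in $gf$ has absolute value at most $p^{C_1L/N_i-\alpha_i}$. So $c_\alpha=0$ unless $\alpha_i<C_1L/N_i+j$ for every $i$. This leaves at most $(C_1+2)L/N_i$ values of $\alpha_i$, and we conclude by (\ref{index}).

(iii) The function $c_\alpha(f)$ is killed by $A$, where $G$ acts on functions by right translation. To see this, view $A$ as a matrix of $\cO$-valued measures on $G$. Then $\int dA(g')\,gg'f=g(Af)=0$. Take the coefficient of $u^\alpha$ and reduce modulo $p^j$.

(iv) If $c_{\alpha'}(f)=0$ for all $\alpha'$ lexicographically larger than $\alpha$, then $c_\alpha(f)$ is left $H_m$-invariant. Indeed, $h\in H_m$ satisfies $\tau_i(h)\equiv1\pmod{p^{m_i}}$ for all $i$. So its automorphy factor is $1$ modulo $p^j$, and $(zh)_i=z_i+p^{m_i}\theta_i(z_i)$ for some $\theta_i\in\cO\langle z_i\rangle$. Since $\theta_i(x_i+p^{m_i}u_i)\equiv\theta_i(x_i)\pmod{p^j}$, the polynomial $hgf$ is obtained modulo $p^j$ from $gf$ by the translations $u_i\mapsto u_i+\theta_i(x_i)$. Translation does not change the top coefficient.

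Filter $M$ by the largest $\alpha$ with $c_\alpha(f)\neq0$. The $R$-valued functions on $H_m\backslash G$ form a $G$-module isomorphic to $R[G/H_m]$. By (i), (iii) and (iv), every graded piece of $M$ embeds in $\ker(A\mid R[G/H_m]^d)$. Extension of scalars from $\cO$ to $\cO_K$ preserves kernels and lengths. So this kernel has length $\ell\,[G:H_m]\operatorname{length}R$, and (ii) gives
\[ bL^s\operatorname{length}R\leq(C_1+2)^sL^s\,\ell\,\operatorname{length}R. \]
Since $s\leq r$, the theorem holds with $C_0=(3r2^rp^{6e}+2)^r$.
\end{proof}

\section{Local application to Iwasawa algebras}\label{loc app}

\begin{proof}[Proof of Theorem \ref{iwasawa}]
After dividing by a power of $p$, we may assume that $\delta$ has non-zero image in $\FF_p[[G]]$. Let $J$ contain one index for each place above $p$, so that $H_m=G(m)$, and take $j=1$.

Let $d=\dim_EV$. A basis of a stable lattice $V^\circ$ gives a homomorphism $\pi:G\to\mathrm{GL}_d(\cO)$. The rule $g\mapsto\pi(g)g$ extends to a continuous homomorphism $\ZZ_p[[G]]\to\mathrm M_d(\cO[[G]])$. Let $A$ be the image of $\delta$. The action of $A$ on $W(\bn)^d$ is that of $\delta$ on $V\otimes W(\bn)$. Likewise, its action on $(\cO/p)[G/G(m)]^d$ is that of $\delta$ on $(V^\circ/p)\otimes_{\FF_p}\FF_p[G/G(m)]$.

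Since $G$ is pro-$p$, all composition factors of $V^\circ/p$ are trivial. The length of a kernel is subadditive in extensions, so Lemma \ref{harris} gives $C_0\ell\leq C_\delta\,d\,p^{-m}$, with $C_\delta$ independent of $V$ and $m$. Let $m\geq5$ be minimal with $p^m>C_\delta d$. Then $\lfloor C_0\ell\rfloor=0$ and $p^{3em}\ll_\delta d^{3e}$, so Theorem \ref{local} gives the result.
\end{proof}

\section{Global applications to cusp forms}\label{global}

Let $\Qbar\subset\CC$ and $\Sigma=\mathrm{Hom}(F,\Qbar)$, and let $\widetilde F\subset\Qbar$ be the Galois closure of $F$. For $\bn\in\NN^\Sigma$, the representation $W(\bn)=\bigotimes_\tau\Sym^{n_\tau}\circ\tau$ of $\SL_2(\cO_F)$ is defined over $\cO_{\widetilde F}$. We fix an embedding $\widetilde F\to E$. Dimensions of cohomology may then be computed over $\CC$ or over $E$. We have $W_\bk=W(\bn)$ for a weight $\bn$ with
\begin{equation}\label{dictionary}
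k_v/2\leq n_\tau+1\leq k_v\qquad\text{whenever $\tau$ induces $v$}.
\end{equation}

Put $q=r_1+r_2$. For a torsion-free congruence subgroup $\Gamma$, let $H^q_!(\Gamma,-)$ be the group of classes that vanish on the stabiliser of every cusp. We use two standard facts; see \cite[\S3]{Har87} and \cite[II.6.12]{BW00}.
\begin{itemize}
\item If $\Gamma\subset K_f$, then $\dim S_\bk(K_f)\leq\dim H^q_!(\Gamma,W_\bk)$.
\item If $n_\tau\neq n_{\bar\tau}$ for some $\tau$, then $H^q_!(\Gamma,W(\bn))=0$.
\end{itemize}
Call $\bn$ \emph{pure} if $n_\tau$ depends only on $\tau|_{F_0}$. The next lemma is Clozel's purity lemma, in the form given in \cite{Mar10}.

\begin{lem}\label{purity}
If $\bn$ is not pure, then $H^q_!(\Gamma,W(\bn))=0$.
\end{lem}

\begin{proof}
The dimension of this group is unchanged when $\bn$ is permuted by $\mathrm{Gal}(\widetilde F/\QQ)$. If it is non-zero, then $\bn$ is fixed by every conjugate of complex conjugation. These conjugates generate a normal subgroup whose orbits on $\Sigma$ are the fibres of restriction to $F_0$.
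\end{proof}

Let $\Gamma_0=\SL_2(\cO_F)\cap G$ and $\Gamma=\Gamma_0\cap K_f$. The group $\Gamma_0$ is torsion-free and dense in $G$, and $[\Gamma_0:\Gamma]\leq N(K_f)$.

\begin{prop}\label{laplacian}
Suppose that $\bn'\in\NN^\Sigma$ is not pure, and put $h=1+\max_\tau n'_\tau$. There is a matrix $A\in\mathrm M_d(\ZZ[\Gamma_0])$, with $d\ll N(K_f)\dim W(\bn')$, such that:
\begin{enumerate}
\item for every finite-dimensional representation $X$ of $\Gamma_0$ over $E$,
\[ \dim H^q(\Gamma,W(\bn')\otimes X)\leq\dim\ker(A\mid X^d); \]
\item for all $J$ and $m$, the operator $A$ on $\RR[G/H_m]^d$ has norm at most $\exp(O(h))$, and its kernel has dimension $O(d\,p^{-m}[G:H_m])$.
\end{enumerate}
The implied constants depend only on $F$ and $p$.
\end{prop}

\begin{proof}
Let $V$ be the tensor product of $\ZZ[\Gamma_0/\Gamma]$ with the $\cO_{\widetilde F}$-span of the monomials in $W(\bn')$, regarded as a $\ZZ$-module. Give it the basis formed from cosets, monomials and a fixed integral basis of $\widetilde F$. A fixed $\gamma\in\Gamma_0$ acts on $V$ by an integer matrix $\pi(\gamma)$ of norm at most $\exp(O_\gamma(h))$, because it permutes the cosets.

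By \cite{BS73}, $\Gamma_0$ has a finite classifying complex. Fix one with at least one $q$-cell. Its coboundary maps are given by matrices over $\ZZ[\Gamma_0]$. Replacing each $\gamma$ in them by $\pi(\gamma)\gamma$, we obtain matrices $D_i$ over $\ZZ[\Gamma_0]$ whose action on powers of $X$ computes $H^\bullet(\Gamma_0,V\otimes_\ZZ X)$. Let $*$ denote transposition combined with $\gamma\mapsto\gamma^{-1}$, and set
\[ A=D_q^*D_q+D_{q-1}D_{q-1}^*. \]
Its size $d$ is the rank of $V$ times the number of $q$-cells. The norm bound in (2) holds because only a fixed finite set of $\gamma$ occurs.

The matrix $A$ maps cocycles to coboundaries. Hence
\[ \dim\ker(A\mid X^d)\geq\dim H^q(\Gamma_0,V\otimes_\ZZ X). \]
Since $E[\Gamma_0/\Gamma]\otimes W(\bn')$ is a summand of $V\otimes_\ZZ E$, Shapiro's lemma gives (1).

On the orthogonal representation $\RR[G/H_m]$, the operator $D_i^*$ is the adjoint of $D_i$. So the kernel of $A$ is $H^q(\Gamma_m,V\otimes\RR)$, where $\Gamma_m=\Gamma_0\cap H_m$. On a smaller congruence subgroup, $V\otimes\Qbar$ is a sum of Galois conjugates of $W(\bn')$, none of which has pure weight. Restriction to that subgroup is injective and preserves $H^q_!$. By Lemma \ref{purity}, $H^q(\Gamma_m,V\otimes\RR)$ therefore injects into the cohomology of the cusp stabilisers of $\Gamma_m$. Each stabiliser is an iterated extension of at most $2r$ copies of $\ZZ$, so it contributes at most $4^r\operatorname{rank}V$.

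It remains to count the cusps. Each of the finitely many cusps of $\Gamma_0$ is fixed by a non-trivial unipotent element, whose order in $G/H_m$ is $\gg p^m$. So $\Gamma_m$ has $O(p^{-m}[G:H_m])$ cusps, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $p$ be the least prime that splits completely in $F$. All implied constants then depend only on $F$. Write $W_\bk=W(\bn)$. Let $I\subset\Sigma$ consist of the embeddings inducing places of $S$, take $J=I$, and choose $\tau\in I$.

Let $\bn_I$ agree with $\bn$ on $I$ and vanish elsewhere. Since $F\neq F_0$, a second embedding has the same restriction to $F_0$ as $\tau$. So we may choose $a\in\{0,1\}$ such that
\[ \bn'=\bn-\bn_I+a\be_\tau \]
is not pure. Put $\bn''=\bn_I+a\be_\tau\in\NN^I$. By the Clebsch--Gordan rule, $W(\bn)$ is a summand of $W(\bn')\otimes W(\bn'')$. With $A$, $d$ and $h$ from Proposition \ref{laplacian}, we obtain
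\[ \dim S_\bk(K_f)\leq\dim\ker(A\mid W(\bn'')^d),\qquad dh\ll N(K_f)\,k^S\Delta^S(\bk). \]

We apply Theorem \ref{local} with $j=m$. The operator $A$ on $\ZZ[G/H_m]^d$ is an integer matrix of size $d\,[G:H_m]$. Lemma \ref{smith} and Proposition \ref{laplacian}(2) give
\[ \ell\ll d\,p^{-m}+\frac{dh}{m}\ll\frac{dh}{m}. \]
Hence $C_0\ell<1$ for some $m$ with $5\leq m\ll dh$. For this $m$, Theorem \ref{local} and (\ref{dictionary}) give
\[ \dim S_\bk(K_f)\leq d\,m\,p^{3m}\cdot\frac{2r}{k_S}\cdot\dim W(\bn'')\leq\exp(O(dh))\,\frac{\Delta(\bk)}{k_S}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main poly}]
Write $W_\bk=W(\bn)$. By Lemma \ref{purity} we may assume that $\bn$ is pure. Let $I\subset\Sigma$ consist of the embeddings that agree on $F_0$ with one inducing a place of $S$. Then $n_\tau+1\geq k_S/2$ for all $\tau\in I$. As $F_0$ has one prime above $p$, each embedding $F_0\to E$ extends continuously to $F_v$ for every $v\mid p$. So $I$ satisfies the hypothesis of Theorem \ref{iwasawa}.

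Choose $\tau\in I$. The weight $\be_\tau$ is not pure, so Proposition \ref{laplacian} attaches to it a matrix $A$ of some size $d$. By part (2) with $H_m=G(m)$ and Lemma \ref{invertible}, we have $BA=\delta\cdot1_d$ with $\delta\neq0$. Here $d$ and $\delta$ depend only on $F$, $p$, $K_f$ and $\tau$. As before, $W(\bn)$ is a summand of $W(\be_\tau)\otimes W(\bn+\be_\tau)$, so
\[ \dim S_\bk(K_f)\leq\dim\ker(A\mid W(\bn+\be_\tau)^d)\leq d\cdot\dim\ker(\delta\mid W(\bn+\be_\tau)). \]
Now $W(\bn+\be_\tau)=V\otimes W(\bn_I+\be_\tau)$ with $V=W(\bn-\bn_I)$. We have $\dim V\leq\Delta^S(\bk)$ and $\dim W(\bn+\be_\tau)\leq2\Delta(\bk)$. Theorem \ref{iwasawa} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CM}]
Take $S=\{v\}$. Then $\Delta(\bk)/k_S=k_v\Delta^S(\bk)$ and $k^S\Delta^S(\bk)\leq(k^S)^{r-1}$. Parts (1) and (2) follow from Theorems \ref{main} and \ref{main poly}.

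Part (3) is the usual base change argument, as in \cite{Raj04} and \cite{FGT10}. The integers $\kappa_w=k_w/2+1$ are even and at least $4$. By Shimizu's dimension formula \cite{Shi63} and multiplicity one, $\mathrm{PGL}_2$ over $F_0$ has $\gg k_v$ cuspidal representations of level one and holomorphic weight $(\kappa_w)$. Only $O(1)$ of them are induced from Hecke characters of $F$, because such a character has bounded conductor and boundedly many possible infinity types. By \cite{Lan80}, the others have cuspidal base changes to $F$, of level one and weight $\bk$, and base change is at most two-to-one.

The level one adelic quotient of $\mathrm{PGL}_2$ over $F$ has finitely many components. Each is a quotient of $\SL_2(F\otimes\RR)$ by a group containing a congruence subgroup. So for small $K_f$, restriction to the components embeds the span of these forms in a bounded number of copies of $S_\bk(K_f)$.
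\end{proof}

\end{document}
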